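\documentclass[a4paper]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\Lev}{\operatorname{Lev}}

\begin{document}

\title{\textbf{A direct proof of the abundance of affine structures on stabilized cotangent bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}\maketitle

\begin{abstract}
Yin Li proved that for $g\geq2$ the Stein deformation class of $T^\ast\Sigma_g\times\mathbb{C}$ contains a $(6g-7)$-dimensional family of pairwise non-isomorphic smooth affine threefolds. We give a short proof which uses neither the $h$-principle nor the Makar--Limanov invariant. An explicit plurisubharmonic function shrinks each threefold onto a totally real surface, and the threefolds are told apart by inspecting one leading coefficient.
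\end{abstract}

\section{Introduction}\label{section:intro}

Fix an integer $g\geq2$ and a closed oriented smooth surface $\Sigma_g$ of genus $g$. Throughout, $C$ and $C'$ are smooth complex projective curves of genus $g$, and $\mathit{TC}$, $K_C$ are the tangent and canonical bundles of $C$. We give a new proof of the main theorem of \cite{li}.

\begin{theorem}[Li]\label{theorem:main}
To each curve $C$ and each $0\neq\alpha\in H^1(C,\mathit{TC})$ one can attach a smooth affine threefold $X_{C,\alpha}$ which is Stein deformation equivalent to $T^\ast\Sigma_g\times\mathbb{C}$ with its standard product Stein structure.

If $X_{C,\alpha}\cong X_{C',\beta}$ as algebraic varieties, then $C\cong C'$. Furthermore, $X_{C,\alpha}\cong X_{C,\beta}$ holds exactly when an automorphism of $C$ carries $[\alpha]$ to $[\beta]$ in $\mathbb{P}\left(H^1(C,\mathit{TC})\right)$.
\end{theorem}

The pairs $(C,[\alpha])$ form an orbifold of dimension $(3g-3)+(3g-4)=6g-7$, so one obtains the following answer to a question of Ivan Smith.

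\begin{corollary}[Li]
The Stein deformation class of $T^\ast\Sigma_g\times\mathbb{C}$ contains uncountably many isomorphism classes of smooth affine threefolds.
\end{corollary}

The factor $\mathbb{C}$ is essential, since by work of McLean and Totaro no smooth affine surface is symplectomorphic to $T^\ast\Sigma_g$. Stein manifolds with uncountably many affine structures had been found earlier by Jelonek. See \cite{li}, Section 1 for these results, none of which is needed here.

The only previous proof of Theorem \ref{theorem:main} that we know is the one in \cite{li}. For the first half, it identifies the diffeomorphism type of $X_{C,\alpha}$, compares almost complex structures using the twistor bundle and $\mathit{Spin}^c$ structures, checks subcriticality, and then invokes the Cieliebak--Eliashberg $h$-principle for flexible Stein structures (\cite{ce}, Theorem 15.14). For the second half, it computes the Makar--Limanov invariant by analyzing homogeneous locally nilpotent derivations. We work with the same threefolds and dispense with all of these tools. Beyond basic differential topology and the theory of compact Riemann surfaces, we quote three standard facts: the Nakai--Moishezon criterion, real analytic approximation, and the independence of a Stein deformation class from the exhausting function.

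Here is an outline. Section \ref{section:construction} describes $X_{C,\alpha}$ as an $\mathbb{A}^2$-bundle over $C$, with fiber coordinates $(x,t)$. In Section \ref{section:psh} we find smooth sections $\sigma,\tau$ and Hermitian metrics for which
\begin{equation}\label{eq:Psi}
\Psi=N\|x-\sigma\|^2+\log\left(1+\|t-\tau\|^2\right),\qquad N\gg0,
\end{equation}
is strictly plurisubharmonic. Its only critical points are its minima, which form a copy of $\Sigma_g$. In Section \ref{section:shrink} we shrink both $X_{C,\alpha}$ and $T^\ast\Sigma_g\times\mathbb{C}$ to neighborhoods of this surface, near which they are biholomorphic. In Section \ref{section:dependence} we observe that if an isomorphism made the new coordinate $x$ depend on $t$, its leading coefficient in $t$ would be a non-zero section of a line bundle of negative degree.

\section*{Acknowledgements}
The threefolds are Li's, and so are the first and last steps in the proof of Proposition \ref{proposition:iso} (recovering the curve and comparing cocycles). Using the distance to a harmonic section as a plurisubharmonic function is a known idea: see Diederich--Ohsawa \cite{do} for disc bundles, and Ohsawa \cite{oh} and Takakura \cite{ta} for the convexity of affine bundles. Lemma \ref{lemma:psi} is a special case of the construction in \cite{ta}, Section 1.3. That construction requires seminegative curvature, so it does not cover the coordinate $t$; this is the role of the logarithmic term in (\ref{eq:Psi}). Section \ref{section:shrink} uses standard techniques for Grauert tubes \cite{gr,ce}. The affineness argument in Section \ref{section:construction} is classical, and Lemma \ref{lemma:coordinate} is a weak form of the well-known fact that the Newton polygon of a coordinate of $k[x,t]$ is a triangle. Proofs of all these statements are included.

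\section{The affine threefolds}\label{section:construction}

Put $L=K_C^{\otimes2}$, so that $\deg\mathit{TC}=2-2g$ and $\deg L=4g-4$. Trivialize $\mathit{TC}$ and $L$ over an affine open cover $\{U_i\}$ of $C$, with transition functions $a_{ij}$ and $l_{ij}$. Represent $\alpha$ by a \v{C}ech cocycle, whose value on $U_i\cap U_j$ is $b_{ij}$ in the $i$-th trivialization. Define $\pi:X_{C,\alpha}\rightarrow C$ by gluing the charts $U_i\times\mathbb{A}^2$ according to
\begin{equation}\label{eq:glue}
x_i=a_{ij}x_j+b_{ij},\qquad t_i=l_{ij}t_j.
\end{equation}
The first formula alone defines the $\mathit{TC}$-torsor $S_\alpha\rightarrow C$ of class $\alpha$, and $X_{C,\alpha}=S_\alpha\times_CL$. As $K_{S_\alpha}$ is the pullback of $L$, this is the threefold $\mathit{Tot}(K_{S_\alpha})$ called $X_{g,\alpha}$ in \cite{li}.

\begin{proposition}\label{proposition:affine}
The smooth threefold $X_{C,\alpha}$ is affine, and $c_1(X_{C,\alpha})=0$.
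\end{proposition}
\begin{proof}
The vertical tangent bundle is $\pi^\ast(\mathit{TC}\oplus L)$, so $c_1(X_{C,\alpha})=\pi^\ast\left(2c_1(\mathit{TC})+c_1(L)\right)=0$.

Complete $S_\alpha$ to a ruled surface by adding the section $D=\{x_i=\infty\}$. Its normal bundle is $K_C$, so $D^2>0$. An irreducible complete curve $\Gamma$ disjoint from $D$ would be finite over $C$, say of degree $d$. The fiberwise averages $s_i=\frac{1}{d}\mathrm{Tr}_{\Gamma/C}(x_i)\in\mathcal{O}(U_i)$ would then satisfy $s_i=a_{ij}s_j+b_{ij}$, contradicting $\alpha\neq0$. Thus $D^2>0$ and $D\cdot\Gamma>0$ for all irreducible curves $\Gamma$, which is the Nakai--Moishezon criterion for ampleness (\cite{ha}, Theorem V.1.10). Hence $S_\alpha$ is affine, and so is the line bundle $X_{C,\alpha}$ over it.
\end{proof}

\section{An explicit plurisubharmonic function}\label{section:psh}

Write $\Lev f=\sum f_{z_j\bar{z}_k}dz_jd\bar{z}_k$ for the Levi form of a real function $f$. We call $\Psi\geq0$ a \textit{tube function with core $\Sigma$} if it is proper and strictly plurisubharmonic, its zero set and its critical set both equal the submanifold $\Sigma$, and its Hessian is positive definite in the directions normal to $\Sigma$.

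\begin{proposition}\label{proposition:tube}
$X_{C,\alpha}$ carries a tube function whose core is diffeomorphic to $\Sigma_g$.
\end{proposition}

We treat the two terms of (\ref{eq:Psi}) in turn. Let $\rho|dz|^2$ be the hyperbolic metric on $C$, scaled so that every point is the center of a coordinate $z$ with $\rho=(1-|z|^2)^{-2}$. For a smooth section $\sigma$ of $S_\alpha$, the forms $\bar{\partial}\sigma_i$ glue to a Dolbeault representative of $\pm\alpha$, and by adding a smooth vector field to $\sigma$ we can obtain any representative. The antilinear map $q\mapsto[\bar{q}/\rho]$ from $H^0(C,K_C^{\otimes2})$ to $H^1(C,\mathit{TC})$ is bijective by Serre duality, because $\int_C|q|^2/\rho>0$ for $q\neq0$. So we may choose $\sigma$ with
\begin{equation}
\bar{\partial}\sigma=\bar{q}/\rho
\end{equation}
for a holomorphic quadratic differential $q$, which is non-zero since $\alpha\neq0$. The Hermitian form $\eta=\rho^{-1}|q|^2|dz|^2$ on $C$ is positive away from the finitely many zeros of $q$. Its pullbacks are also denoted by $\eta$.

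\begin{lemma}\label{lemma:psi}
The function $\psi=\rho|x-\sigma|^2$ on $S_\alpha$ satisfies $\Lev\psi\geq\eta$, and $\Lev\psi$ is positive on the fibers.
\end{lemma}
\begin{proof}
Center $z$ as above at any given point, use the frame $\partial_z$ of $\mathit{TC}$, and put $Q(z)=\int_0^zq(\zeta)d\zeta$. Since $\partial_{\bar{z}}(\sigma-\bar{Q})=O(|z|^2)$, the second order Taylor polynomial of $\sigma-\bar{Q}$ is holomorphic. Subtracting it from the fiber coordinate $x$, we get $\sigma=\bar{Q}+O(|z|^3)$. As $\rho=1+2|z|^2+O(|z|^4)$,
\begin{equation}
\psi=|x|^2+|Q|^2+2|zx|^2-2\mathrm{Re}(xQ)+O(|z|^3).
\end{equation}
The term $\mathrm{Re}(xQ)$ is pluriharmonic, so along $z=0$ we have $\Lev\psi=|dx|^2+\left(|q(0)|^2+2|x|^2\right)|dz|^2$.
\end{proof}

Near each zero of $q$, fix a coordinate $z$ centered there and a holomorphic frame of $L$. Using a partition of unity, choose a smooth section $\tau$ and a Hermitian metric $h$ of $L$ such that $\tau=\bar{z}$ and $h=1+2|z|^2$ near each of these points.

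\begin{lemma}\label{lemma:chi}
The function $\chi=\log\left(1+h|t-\tau|^2\right)$ on the total space of $L$ satisfies $\Lev\chi+N\eta>0$ for all large $N$.
\end{lemma}
\begin{proof}
In the coordinate $w=1/t$ we have $\chi=\log\left(|w|^2+h|1-w\tau|^2\right)-\log|w|^2$. Therefore $\Lev\chi$ extends smoothly to the compact $\mathbb{P}^1$-bundle $\widehat{L}=L\cup\{t=\infty\}$, and it restricts to a Fubini--Study metric on each fiber. Near a zero of $q$,
\begin{equation}
1+h|t-\tau|^2=|1-zt|^2+|t|^2+|z|^2+|zt|^2+O(|z|^3).
\end{equation}
So at the points with $z=0$, the form $\Lev\chi$ is the pullback of the Fubini--Study metric under $(z,t)\mapsto[1-zt:t:z:zt]$. Up to a linear change of coordinates, this is the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^1$. Hence $\Lev\chi$ is positive definite at these points, including $t=\infty$.

We have shown that $\Lev\chi$ is positive on every non-zero tangent vector of $\widehat{L}$ on which $\eta$ vanishes. Thus $\eta$ has a positive lower bound on the compact set of unit vectors where $\Lev\chi\leq0$, and the lemma follows.
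\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:tube}]
Let $\Psi=N\psi+\chi$ on $S_\alpha\times_CL$, with $N>0$ as in Lemma \ref{lemma:chi}. On a tangent vector with non-zero projection to $L$ we have $\Lev\Psi\geq N\eta+\Lev\chi>0$. Any other non-zero vector is a multiple of $\partial_x$, and on it $\Lev\Psi=N\Lev\psi>0$. Finally, $(u,v)=(x-\sigma,t-\tau)$ is a diffeomorphism from $X_{C,\alpha}$ to the total space of $\mathit{TC}\oplus L$, under which $\Psi=N\|u\|^2+\log(1+\|v\|^2)$. This function is proper, vanishes along the zero section with positive definite normal Hessian, and has positive radial derivative elsewhere.
\end{proof}

\section{Shrinking to the core}\label{section:shrink}

A Stein structure $(J,\phi)$ consists of a complex structure and an exhausting strictly plurisubharmonic function. Two Stein manifolds are deformation equivalent if, up to diffeomorphism, they are joined by a Stein homotopy (\cite{ce}, Section 11.6). The homotopies we construct are smooth paths of Stein structures whose critical points stay in a fixed compact set; the genericity conditions of \cite{ce} can then be met by a small compactly supported perturbation. Stein structures with the same $J$ are homotopic (\cite{ce}, Proposition 11.22), so we may use any $\phi$ on a given affine variety.

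The standard Stein structure on $T^\ast\Sigma_g$ is that of a Grauert tube \cite{gr}. This is a small neighborhood $\{r^2<\varepsilon\}$ of $\Sigma_g$ in its complexification, where $r$ is the distance to $\Sigma_g$, with a convex increasing reparametrization of $r^2$ as the exhausting function. Consequently $T^\ast\Sigma_g\times\mathbb{C}$ carries a tube function with core $\Sigma_g\times\{0\}$, and it has $c_1=0$. In view of Propositions \ref{proposition:affine} and \ref{proposition:tube}, the first half of Theorem \ref{theorem:main} follows from the next statement.

\begin{proposition}\label{proposition:unique}
Let $X,X'$ be complex threefolds with $c_1=0$, carrying tube functions $\Psi,\Psi'$ whose cores $\Sigma,\Sigma'$ are diffeomorphic to $\Sigma_g$. Then $X$ and $X'$ are Stein deformation equivalent.
\end{proposition}

We use the following version of Ehresmann's lemma.

\begin{lemma}\label{lemma:family}
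Let $(Y,J)$ be a complex manifold, $W\subset[0,1]\times Y$ an open subset, and $F:W\rightarrow[0,\infty)$ a smooth proper function. Suppose that its restriction $F_s$ to each slice $W_s$ is strictly plurisubharmonic and has no positive critical value. Then $W_0$ and $W_1$ are Stein deformation equivalent.
\end{lemma}
\begin{proof}
By a partition of unity, lift $\partial_s$ to a vector field on $W$ which annihilates $F$ on $\{F\geq1\}$. As $F$ is proper, its flow gives diffeomorphisms $f_s:W_0\rightarrow W_s$ for all $s\in[0,1]$. The Stein structures $(f_s^\ast J,F_s\circ f_s)$ have all their critical points in the compact set $\{F_0\leq1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:unique}]
We first identify neighborhoods of the cores. The Hessian of $\Psi$ vanishes on $T\Sigma$ while $\Lev\Psi>0$, so $T\Sigma$ contains no complex line. Thus $T\Sigma\otimes\mathbb{C}$ is a subbundle of $\mathit{TX}|_\Sigma$. Both have $c_1=0$, so the quotient line bundle is trivial. Thickening $\Sigma$ in the direction of a nowhere vanishing section of this quotient gives a totally real embedding
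\begin{equation}
e:\Sigma_g\times[-1,1]\rightarrow X,\qquad e(\Sigma_g\times\{0\})=\Sigma.
\end{equation}
Fix a real analytic structure on $\Sigma_g$. We may assume that $e$ is real analytic, because smooth maps between real analytic manifolds can be $C^\infty$-approximated by real analytic ones (\cite{gr}; \cite{hi}, Theorem 2.5.1). The approximation moves $\Sigma$ slightly, but composing $\Psi$ with a compactly supported diffeomorphism $C^2$-close to the identity yields a tube function with the new core. Choose $e'$ for $X'$ in the same way. Then $e'\circ e^{-1}$ is a real analytic diffeomorphism between totally real submanifolds of maximal dimension. By complexifying its power series, we obtain a biholomorphism between neighborhoods of $\Sigma$ and $\Sigma'$.

We now regard $\Psi$ and $\Psi'$ as functions on one tubular neighborhood $U$ of $\Sigma$. Their normal Hessians are positive definite, so after shrinking $U$ both have positive radial derivative on $U\setminus\Sigma$. Hence each $\Psi_s=(1-s)\Psi+s\Psi'$ is strictly plurisubharmonic on $U$, with critical set $\Sigma$. Take $\varepsilon>0$ so small that the compact sets $\{\Psi\leq\varepsilon\}\subset X$ and $\{\Psi'\leq\varepsilon\}\subset X'$ lie in $U$. Their union contains every $\{\Psi_s\leq\varepsilon\}$. It follows that the functions
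\begin{equation}
\frac{\Psi}{1-s\Psi/\varepsilon}\ \textrm{ on }\{s\Psi<\varepsilon\}\subset[0,1]\times X,\qquad
\frac{\Psi_s}{1-\Psi_s/\varepsilon}\ \textrm{ on }\{\Psi_s<\varepsilon\}\subset[0,1]\times U
\end{equation}
are proper. Lemma \ref{lemma:family} applies to both, since for $c\geq0$ the function $y/(1-cy)$ is convex with positive derivative on $\{cy<1\}$. The first deforms $X$ to $\{\Psi<\varepsilon\}$, and the second deforms $\{\Psi<\varepsilon\}$ to $\{\Psi'<\varepsilon\}$. The analogue of the first for $\Psi'$ deforms $\{\Psi'<\varepsilon\}$ to $X'$.
\end{proof}

\section{Dependence on the curve and the class}\label{section:dependence}

The second half of Theorem \ref{theorem:main} amounts to the following.

\begin{proposition}\label{proposition:iso}
$X_{C,\alpha}\cong X_{C',\beta}$ if and only if $\theta^\ast\beta=\lambda\alpha$ for some isomorphism $\theta:C\rightarrow C'$ and some $\lambda\in\mathbb{C}^\times$.
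\end{proposition}

\begin{lemma}\label{lemma:coordinate}
Let $k$ be a field and suppose that $k[x,t]=k[P,R]$. If $m=\deg_tP\geq1$, then the coefficient of $t^m$ in $P$ does not depend on $x$.
\end{lemma}
\begin{proof}
The image of $x$ in the polynomial ring $k[x,t]/(P)\cong k[R]$ is non-constant, since $P$ divides no $x-\gamma$ with $\gamma\in k$. Therefore $k[R]$ is integral over $k[x]$. Applied to the image of $t$, this says that $P$ divides a polynomial which is monic in $t$. So the leading coefficient of $P$ is a unit of $k[x]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:iso}]
Let $\varphi:X_{C,\alpha}\rightarrow X_{C',\beta}$ be an isomorphism. Every morphism from $\mathbb{A}^1$ to a curve of positive genus is constant, so $\varphi$ and $\varphi^{-1}$ send fibers to fibers. As the two projections have local sections, $\varphi$ covers an isomorphism $\theta:C\rightarrow C'$. Use $\theta$ to identify the curves, and let $b'_{ij}$ be a cocycle representing $\beta$. Over $U_i$, write $\varphi=(P_i,R_i)$ with $P_i,R_i\in\mathcal{O}(U_i)[x_i,t_i]$. Then
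\begin{equation}\label{eq:P}
P_i=a_{ij}P_j+b'_{ij}.
\end{equation}

By (\ref{eq:glue}) and (\ref{eq:P}), the degree $m$ of $P_i$ in $t_i$ is independent of $i$. Suppose $m\geq1$. Lemma \ref{lemma:coordinate} with $k=\mathbb{C}(C)$ shows that the coefficient $c_i$ of $t_i^m$ in $P_i$ lies in $\mathcal{O}(U_i)$, and (\ref{eq:P}) gives $c_i=a_{ij}l_{ij}^{-m}c_j$. The $c_i$ thus form a non-zero section of $\mathit{TC}\otimes L^{\otimes-m}$. This line bundle has negative degree, a contradiction.

So $P_i$ does not involve $t_i$. The Jacobian $\frac{\partial P_i}{\partial x_i}\cdot\frac{\partial R_i}{\partial t_i}$ of $\varphi$ is a unit, whence $P_i=\lambda_ix_i+f_i$ with $\lambda_i\in\mathcal{O}(U_i)^\times$ and $f_i\in\mathcal{O}(U_i)$. Now (\ref{eq:P}) reads
\begin{equation}\label{eq:cocycle}
\lambda_i=\lambda_j,\qquad b'_{ij}=\lambda_ib_{ij}+f_i-a_{ij}f_j.
\end{equation}
Since $C$ is projective, the $\lambda_i$ are all equal to one constant $\lambda\in\mathbb{C}^\times$, and $\beta=\lambda\alpha$.

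Conversely, if $\beta=\lambda\alpha$ after identifying the curves, then (\ref{eq:cocycle}) holds with $\lambda_i=\lambda$ and suitable $f_i$, and the maps $(x_i,t_i)\mapsto(\lambda x_i+f_i,t_i)$ glue to an isomorphism.
\end{proof}

This completes the proof of Theorem \ref{theorem:main}.

\section{Varying the line bundle}\label{section:var}

The proofs above use nothing about $L$ except its degree. So for every line bundle $L$ of degree $4g-4$, the threefold $S_\alpha\times_CL$ is affine and Stein deformation equivalent to $T^\ast\Sigma_g\times\mathbb{C}$. These are the twisted threefolds of \cite{li}, Section 6, where their classification was left open.

The proof of Proposition \ref{proposition:iso} applies equally to an isomorphism $S_\alpha\times_CL\rightarrow S_\beta\times_{C'}L'$, and the units $\partial R_i/\partial t_i\in\mathcal{O}(U_i)^\times$ appearing there glue to an isomorphism $L\cong\theta^\ast L'$. Hence two such threefolds are isomorphic if and only if the triples $(C,[\alpha],L)$ and $(C',[\beta],L')$ are.

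\end{document}
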